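\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{qu}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[On the embedding of LAnKes in associative algebras]{On the embedding of LAnKes in associative algebras: a question and a conjecture of Pozhidaev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The alternating sum of $n$ elements of an associative algebra is the $n$-ary analogue of the commutator. Pozhidaev asked whether every LAnKe ($n$-Lie algebra) embeds in an associative algebra equipped with this operation, and he conjectured that the finite dimensional reductive ones do. The conjecture was known for $n\le 5$ and for even $n$. We prove it for all $n$, and we answer the question in the negative for every odd $n\ge 3$. In fact, for such $n$, the Nambu bracket of polynomials has no nonzero realization by alternating sums in any associative algebra. We also show that one additional operator removes the obstruction: every LAnKe, for any $n\ge3$, is faithfully realized by the alternating sum of $n+1$ operators, one of which is fixed.
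\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In 1973 Nambu \cite{Na} proposed a generalization of Hamiltonian mechanics in which the Poisson bracket is replaced by the Jacobian of three functions. As a quantum counterpart, he considered the antisymmetrized product of three operators. The algebraic structure carried by the Jacobian was axiomatized independently by Filippov \cite{Fi1}. The survey \cite{AI} describes the history of these algebras and their place in physics.

Throughout, $\K$ is a field of characteristic zero and $n\ge 3$. A \textit{LAnKe} (also called an \textit{$n$-Lie algebra} or a \textit{Filippov algebra}) is a $\K$-vector space $\cL$ with an alternating $n$-linear bracket that satisfies
\begin{equation}\label{GJI}
[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]=\sum_{i=1}^n[x_1,\dots,x_{i-1},[x_i,y_1,\dots,y_{n-1}],x_{i+1},\dots,x_n].
\end{equation}
Two standard examples will concern us. The \textit{Jacobian algebra} $\mathcal{J}_n$ is the space $\K[t_1,\dots,t_n]$ with the Nambu bracket
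\[\{f_1,\dots,f_n\}:=\det(\partial_if_j),\qquad \partial_i:=\partial/\partial t_i.\]
The \textit{vector product algebra} $\mathcal{V}_n$ is the simple LAnKe with basis $e_1,\dots,e_{n+1}$ and bracket
\begin{equation}\label{vp}
[e_1,\dots,\widehat{e_i},\dots,e_{n+1}]=(-1)^{n+i+1}e_i,
\end{equation}
where a hat indicates an omitted term.

The \textit{alternating sum} of elements $X_1,\dots,X_r$ of an associative algebra $A$ is
\[\alt(X_1,\dots,X_r):=\sum_{\sigma\in\mathfrak{S}_r}\sgn(\sigma)X_{\sigma(1)}\cdots X_{\sigma(r)}.\]
By a \textit{realization} of a LAnKe $\cL$ in $A$ we mean a linear map $Q:\cL\to A$ such that
\begin{equation}\label{real}
Q([x_1,\dots,x_n])=\alt(Q(x_1),\dots,Q(x_n))\qquad\text{for all }x_1,\dots,x_n\in\cL.
\end{equation}
We call $\cL$ \textit{special} if it has an injective realization in some associative algebra.

\subsection{Motivation}
By the Poincar\'e--Birkhoff--Witt theorem, every Lie algebra embeds in an associative algebra with the commutator. Envelopes of $3$-Lie algebras were studied by Filippov \cite{Fi2}, and for general $n$ Pozhidaev \cite{Po} considered the following question and made the following conjecture. We quote both from the account of Bremner and Elgendy \cite[Section 4]{BE}.

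\begin{qu}\label{qu}
Is every LAnKe special?
\end{qu}

\begin{conj}\label{conj}
If $\K$ is algebraically closed, then every finite dimensional reductive LAnKe is special.
\end{conj}

By the work of Ling \cite{Li}, the algebras in Conjecture \ref{conj} are the direct sums of an abelian LAnKe and copies of $\mathcal{V}_n$. Pozhidaev proved that $\mathcal{V}_n$ is special for $n\le5$. Bremner and Elgendy \cite{BE} used noncommutative Gr\"obner bases to prove that, for even $n$, all LAnKes of dimension $n+1$ are special. This gives the conjecture for even $n$. Their computations indicate that the method is much harder to carry out for odd $n$.

For the algebra $\mathcal{J}_3$, Question \ref{qu} asks whether Nambu's classical bracket can be represented exactly by his quantum bracket. This is an operator form of the problem of quantizing the Nambu bracket, for which we refer to \cite{Ta, DFST, CZ, HM, Sz}. Because of the difficulties with odd $n$, it has become customary in physics to use instead an alternating sum of $n+1$ operators, one of which is fixed, see \cite{CZ, SJ, BH}. It is natural to ask which LAnKes can be obtained in this way.

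\subsection{Results}
We prove the following.
\begin{itemize}
\item The answer to Question \ref{qu} is negative for every odd $n$. Every realization of $\mathcal{J}_n$ is zero, and there is a finite dimensional nilpotent LAnKe that is not special, see Theorem \ref{main}(1),(2). The first statement also holds for smooth functions on $\mathbb{R}^n$, see Corollary \ref{smooth}. It assumes no Leibniz rule, continuity or irreducibility, and nothing about $Q(1)$.
\item Conjecture \ref{conj} is true for all $n$, and a matrix algebra suffices, see Theorem \ref{main}(3).
\item For every LAnKe $\cL$ there are an injective linear map $Q$ from $\cL$ to an associative algebra and an element $Z$ of that algebra such that
\[Q([x_1,\dots,x_n])=\alt(Q(x_1),\dots,Q(x_n),Z),\]
see Theorem \ref{twisted}. If $\cL$ is finite dimensional, then so is the associative algebra.
\end{itemize}
We do not decide whether counterexamples to Question \ref{qu} also exist for even $n$, see Remark \ref{even}.

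Maliakas and Stergiopoulou \cite{MS} view a relation between two consecutive brackets as an endomorphism of a multiplicity free $GL_N$-module. By computing its eigenvalues, they replace it with the relations of a Specht module or a skew Specht module. We use this method to reprove two known relations, which let us compare a word in an associative algebra with the nested bracket, or comb, formed from its letters. Alternating $n$ adjacent letters affects at most two consecutive brackets of the comb. It turns out to replace these letters by their bracket, up to a factor
\[(-1)^{np}\,p!\,(n-p)!,\]
where $p$ records the position of the letters. The operator $Z$ compensates for this factor. The counterexamples come from the same relations, together with a quadratic identity that holds in every realization when $n$ is odd. The conjecture follows from a short direct construction with gamma matrices.

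Section 2 fixes notation and Section 3 contains the relations between consecutive brackets. In Section 4 we define the operators $Q(x)$, and in Section 5 we prove the embedding theorem for arbitrary LAnKes. Question \ref{qu} and Conjecture \ref{conj} are treated in Section 6.

\section{Preliminaries}
Here we collect some standard facts on exterior powers, alternating sums and gamma matrices.

\subsection{Exterior powers}
The product in an exterior algebra is denoted by juxtaposition. For vectors $x_1,\dots,x_r$ and a subset $I=\{i_1<\dots<i_a\}$ of $[r]:=\{1,\dots,r\}$, let $x_I:=x_{i_1}\cdots x_{i_a}$. If $[r]$ is the disjoint union of $I$ and $J$, we define the sign $\sgn(I,J)$ by the identity $x_Ix_J=\sgn(I,J)x_1\cdots x_r$, and similarly for three subsets. Thus
\begin{equation}\label{swap}
\sgn(J,I)=(-1)^{|I||J|}\sgn(I,J).
\end{equation}

The bracket of a LAnKe $\cL$ is a linear map $\Lambda^n\cL\to\cL$. If $u,v,\dots$ are homogeneous elements of $\Lambda\cL$ whose degrees add up to $n$, we write $[u,v,\dots]$ for the image of their product. An inner bracket counts as an element of degree one.

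\subsection{Pieri's rule}\label{pierisec}
Let $V=\K^N$, where $N\ge 2n-1$, with natural basis $e_1,\dots,e_N$, and let $G=GL_N(\K)$. By Pieri's rule \cite[Chapter 8]{Fu}, there is a multiplicity free decomposition
\begin{equation}\label{pieri}
\Lambda^nV\otimes\Lambda^{n-1}V=E_0\oplus E_1\oplus\dots\oplus E_{n-1},
\end{equation}
where $E_t$ is the irreducible $G$-module of highest weight $(2^{n-1-t},1^{2t+1})$.

For a given $t$, put $w:=e_1\cdots e_{n-1-t}$ and $f_a:=e_{n-1-t+a}$ for $a\in[2t+1]$. Define
\begin{equation}\label{hw}
v_t:=\sum\sgn(I,J)\,f_Iw\otimes f_Jw,
\end{equation}
where the sum is over the decompositions $[2t+1]=I\sqcup J$ with $|I|=t+1$. This vector is nonzero and has weight $(2^{n-1-t},1^{2t+1})$. It is alternating in the $f_a$, and both tensor factors are divisible by $w$, so all raising operators annihilate it. Hence $v_t$ is a highest weight vector of $E_t$.

\subsection{Alternating sums}
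Sorting the terms of an alternating sum by the position of its last argument gives
\begin{equation}\label{insert}
\alt(X_1,\dots,X_r,Z)=\sum_{j=0}^r(-1)^j\sum_{\sigma\in\mathfrak{S}_r}\sgn(\sigma)X_{\sigma(1)}\cdots X_{\sigma(r-j)}\,Z\,X_{\sigma(r-j+1)}\cdots X_{\sigma(r)}.
\end{equation}
Sorting them by the first factor, or by the last factor, gives
\begin{equation}\label{expand}
\begin{aligned}
\alt(X_0,\dots,X_n)&=\sum_{i=0}^n(-1)^iX_i\alt(X_0,\dots,\widehat{X_i},\dots,X_n)\\
&=\sum_{i=0}^n(-1)^{n-i}\alt(X_0,\dots,\widehat{X_i},\dots,X_n)X_i.
\end{aligned}
\end{equation}
If $X_1,\dots,X_r$ anticommute pairwise, then
\begin{equation}\label{antialt}
\alt(X_1,\dots,X_r)=r!\,X_1\cdots X_r.
\end{equation}

\subsection{Gamma matrices}\label{gammasec}
Suppose $\K$ is algebraically closed and $r$ is odd. An irreducible representation of the Clifford algebra on $r$ generators gives matrices $\gamma_1,\dots,\gamma_r$ of size $2^{(r-1)/2}$ such that
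\[\gamma_i^2=1,\qquad \gamma_i\gamma_j=-\gamma_j\gamma_i\ \ (i\ne j),\qquad \gamma_1\cdots\gamma_r=\kappa\]
for a nonzero scalar $\kappa$. Consequently,
\begin{equation}\label{gamma}
\alt(\gamma_1,\dots,\gamma_r)=r!\,\kappa,\qquad \alt(\gamma_1,\dots,\widehat{\gamma_i},\dots,\gamma_r)=\pm(r-1)!\,\kappa\,\gamma_i.
\end{equation}

\section{Relations between consecutive brackets}
In this section we derive the two identities on which Sections 4--6 depend. They can also be deduced from the theorem of Friedmann, Hanlon, Stanley and Wachs \cite[Theorem 1.3]{FHSW}, which identifies the multilinear part of the free LAnKe with two brackets with the Specht module $S^{(2^{n-1},1)}$. We give a self-contained proof by the method of \cite[Section 4]{MS}.

For a LAnKe $\cL$, consider the map
\[b:\Lambda^n\cL\otimes\Lambda^{n-1}\cL\to\cL,\qquad b(x\otimes y):=[[x],y].\]
For a vector space $W$, let $\Phi_W$ be the endomorphism of $\Lambda^nW\otimes\Lambda^{n-1}W$ given by
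\begin{equation}\label{Phi}
\Phi_W(x_1\cdots x_n\otimes y):=x_1\cdots x_n\otimes y-\sum_{i=1}^n(-1)^{i-1}x_iy\otimes x_1\cdots\widehat{x_i}\cdots x_n.
\end{equation}
This is the map $\Omega(\Phi_1)$ of \cite[Section 6]{MS}. The identity (\ref{GJI}) says that $b\circ\Phi_{\cL}=0$.

\begin{lemma}\label{eigen}
With the notation of Section \ref{pierisec}, the map $\Phi_V$ acts on $E_t$ as the scalar $1-(-1)^t(t+1)$. In particular, $\Ima(\Phi_V)=E_1\oplus\dots\oplus E_{n-1}$.
\end{lemma}

\begin{proof}
Since $\Phi_V$ is $G$-equivariant and $v_t$ generates $E_t$, it suffices to compute $\Phi_V(v_t)$. Apply (\ref{Phi}) to a summand $f_Iw\otimes f_Jw$ of (\ref{hw}). The terms in which $x_i$ is a factor of $w$ vanish, because $w$ also divides $f_Jw$. Therefore
\[v_t-\Phi_V(v_t)=\sum\sgn(\{a\},I',J)\,f_af_Jw\otimes f_{I'}w,\]
where the sum is over the decompositions $[2t+1]=\{a\}\sqcup I'\sqcup J$ with $|I'|=|J|=t$. Interchanging the two blocks of size $t$, we obtain
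\[\sgn(\{a\},I',J)\,f_af_J=(-1)^t\sgn(\{a\},J,I')\,f_af_J=(-1)^t\sgn(J\cup\{a\},I')\,f_{J\cup\{a\}}.\]
Each subset of size $t+1$ occurs as $J\cup\{a\}$ in $t+1$ ways. Hence $v_t-\Phi_V(v_t)=(-1)^t(t+1)v_t$. The resulting eigenvalue of $\Phi_V$ is zero only for $t=0$.
\end{proof}

It follows that an identity with two brackets can be checked in dimension $n$.

\begin{lemma}\label{principle}
Let $a_1+\dots+a_r=2n-1$, and let
\[\psi_W:\Lambda^{a_1}W\otimes\dots\otimes\Lambda^{a_r}W\to\Lambda^nW\otimes\Lambda^{n-1}W\]
be a linear map that is natural in the vector space $W$. If $\psi_{\K^n}=0$, then $b\circ\psi_{\cL}=0$ for every LAnKe $\cL$.
\end{lemma}

\begin{proof}
Let $V=\K^{2n-1}$. By (\ref{pieri}), the image of $\psi_V$ is a sum of some of the $E_t$. If it contained $E_0$, then $v_0$ would be the image of a vector of weight $(2^{n-1},1)$. Such a vector involves only $e_1,\dots,e_n$, so its image is zero by the hypothesis. Thus $E_0$ does not occur, and Lemma \ref{eigen} gives $\Ima(\psi_V)\subseteq\Ima(\Phi_V)$.

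Any $2n-1$ elements of $\cL$ are the images of $e_1,\dots,e_{2n-1}$ under a linear map $V\to\cL$. By naturality, $\Ima(\psi_\cL)\subseteq\Ima(\Phi_\cL)\subseteq\ker b$.
\end{proof}

\begin{lemma}\label{relations}
Let $\cL$ be a LAnKe and let $x_1,\dots,x_{n+1}\in\cL$.
\begin{enumerate}
\item[\textup{(1)}] For every $v\in\Lambda^{n-2}\cL$,
\[\sum_{i=1}^{n+1}(-1)^{n+1-i}[[x_1,\dots,\widehat{x_i},\dots,x_{n+1}],x_i,v]=0.\]
\item[\textup{(2)}] Let $1\le p\le n-1$. For every $u\in\Lambda^p\cL$ and $v\in\Lambda^{n-1-p}\cL$,
\[\sum_{\substack{[n]=I\sqcup J\\|J|=p}}\sgn(I,J)\,[[x_I,u],x_J,v]=[[x_1,\dots,x_n],u,v].\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The left hand side has the form $b\circ\psi_\cL$ for a natural map $\psi_W$ with domain $\Lambda^{n+1}W\otimes\Lambda^{n-2}W$. This domain is zero for $W=\K^n$, so Lemma \ref{principle} applies.

(2) Consider the natural map on $\Lambda^nW\otimes\Lambda^pW\otimes\Lambda^{n-1-p}W$ given by
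\[x_1\cdots x_n\otimes u\otimes v\ \mapsto\ x_1\cdots x_n\otimes uv-\sum_{\substack{[n]=I\sqcup J\\|J|=p}}\sgn(I,J)\,x_Iu\otimes x_Jv.\]
To evaluate it for $W=\K^n$, we may assume that $x_i=e_i$ for all $i$ and that $u=e_{J_0}$ for some subset $J_0$ of size $p$. Then $x_Iu=0$ unless $J=J_0$, and the summand with $J=J_0$ equals $e_1\cdots e_n\otimes uv$. So the map is zero for $W=\K^n$, and Lemma \ref{principle} applies again.
\end{proof}

\section{The operators $Q(x)$}
\subsection{Strategy for the construction}
Let us describe the idea for $n=3$. We read a word from right to left and close a bracket as soon as three entries are available. For example, the word $x_1x_2\cdots x_7$ produces the comb
\[[x_1,x_2,[x_3,x_4,[x_5,x_6,x_7]]].\]
At each stage we only need to remember the entries of the unfinished bracket, which form an element of $\Lambda^p\cL$ with $p\in\{0,1,2\}$. Reading a letter $x$ is a linear operator $Q(x)$ on these data.

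Now alternate three adjacent letters of the word. By Lemma \ref{relations}(2), the result is a multiple of the comb obtained by merging these letters into their bracket. The multiple is $6$ for $x_5,x_6,x_7$, it is $-2$ for $x_4,x_5,x_6$, and it is $2$ for $x_3,x_4,x_5$. In general it depends only on the value of $p$ just before the three letters are read. So $Q$ satisfies (\ref{real}) up to a diagonal operator, provided we identify unfinished brackets that no further letters can distinguish.

\subsection{The space $M$ and the operators $Q(x)$}
Fix a LAnKe $\cL$. For $2\le p\le n-1$, let
\[N_p:=\{u\in\Lambda^p\cL:\ [u,v]=0\text{ for all }v\in\Lambda^{n-p}\cL\}.\]

\begin{definition}\label{defQ}
Let $M:=M_0\oplus M_1\oplus\dots\oplus M_{n-1}$, where
\[M_0:=\K,\qquad M_1:=\cL,\qquad M_p:=\Lambda^p\cL/N_p\quad(2\le p\le n-1).\]
For $x\in\cL$, define $Q(x)\in\End(M)$ on the class of $u\in\Lambda^p\cL$ by
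\[Q(x)u:=\begin{cases}xu\in M_{p+1},&\text{if }0\le p\le n-2,\\ [x,u]\in M_1,&\text{if }p=n-1.\end{cases}\]
\end{definition}

These operators are well defined, since $xN_p\subseteq N_{p+1}$ for $2\le p\le n-2$ and $[x,N_{n-1}]=0$. The map $Q:\cL\to\End(M)$ is linear. It is injective, because $Q(x)$ sends $1\in M_0$ to $x\in M_1$.

\begin{remark}
The spaces $M_1,\dots,M_{n-1}$ are homogeneous components of the graded Lie superalgebra that Cantarini and Kac \cite{CK} associate to $\cL$. For $n=3$, the space $M_2$ consists of the inner derivations of $\cL$, and the pair $(M_1,M_2)$ also appears in the work of Gustavsson \cite{Gu}.
\end{remark}

\begin{lemma}\label{scalars}
For $0\le p\le n-1$, let $c_p:=(-1)^{np}\,p!\,(n-p)!$. Then, for all $x_1,\dots,x_n\in\cL$ and $u\in M_p$,
\[\alt(Q(x_1),\dots,Q(x_n))\,u=c_p\,Q([x_1,\dots,x_n])\,u.\]
\end{lemma}

\begin{proof}
Put $y:=[x_1,\dots,x_n]$. If $p=0$, then $Q(x_{\sigma(1)})\cdots Q(x_{\sigma(n)})$ sends $1$ to $\sgn(\sigma)y\in M_1$, and the claim follows.

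Let $p\ge1$ and represent $u$ by an element of $\Lambda^p\cL$. The rightmost $n-p$ factors of the product $Q(x_{\sigma(1)})\cdots Q(x_{\sigma(n)})$ send $u$ to $[x_{\sigma(p+1)},\dots,x_{\sigma(n)},u]\in M_1$. Consider the following element of $\Lambda^{p+1}\cL$,
\begin{align*}
\xi&:=\sum_{\sigma\in\mathfrak{S}_n}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(p)}\,[x_{\sigma(p+1)},\dots,x_{\sigma(n)},u]\\
&\phantom{:}=p!\,(n-p)!\sum_{\substack{[n]=I\sqcup J\\|J|=p}}\sgn(J,I)\,x_J\,[x_I,u].
\end{align*}
If $p\le n-2$, the two sides of the desired equality are the classes of $\xi$ and $c_p\,yu$ in $M_{p+1}$. If $p=n-1$, they are the elements $[\xi]$ and $c_p[y,u]$ of $M_1$. In both cases it suffices to prove that
\begin{equation}\label{goal}
[\xi,v]=c_p\,[y,u,v]\qquad\text{for all }v\in\Lambda^{n-1-p}\cL.
\end{equation}
Moving the inner bracket past $x_J$ and using (\ref{swap}), we find
\[[\xi,v]=(-1)^{p+p(n-p)}\,p!\,(n-p)!\sum_{\substack{[n]=I\sqcup J\\|J|=p}}\sgn(I,J)\,[[x_I,u],x_J,v].\]
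By Lemma \ref{relations}(2), the last sum equals $[y,u,v]$. The exponent $p+p(n-p)=np-p(p-1)$ has the same parity as $np$. This proves (\ref{goal}).
\end{proof}

\section{Main result for arbitrary LAnKes}
We now absorb the scalars $c_p$ into a single fixed operator.

\begin{theorem}\label{twisted}
Let $\cL$ be any LAnKe and let $Q:\cL\to\End(M)$ be the injective linear map of Definition \ref{defQ}. There are operators $\Gamma,Z\in\End(M)$, with $\Gamma$ invertible, such that for all $x_1,\dots,x_n\in\cL$,
\begin{enumerate}
\item[\textup{(1)}] $Q([x_1,\dots,x_n])=\alt(Q(x_1),\dots,Q(x_n))\,\Gamma$,
\item[\textup{(2)}] $Q([x_1,\dots,x_n])=\alt(Q(x_1),\dots,Q(x_n),Z)$.
\end{enumerate}
If $\cL$ has finite dimension $d$, then $\dim M\le\sum_{p=0}^{n-1}\binom{d}{p}$.
\end{theorem}

\begin{proof}
The bound on the dimension is clear from Definition \ref{defQ}.

(1) Let $\Gamma$ act on $M_p$ as $1/c_p$ and apply Lemma \ref{scalars}.

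(2) We let $Z$ act on $M_p$ as a rational number $z_p$, to be determined. For $m\ge n$, put $M_m:=M_{m-(n-1)}$ and $z_m:=z_{m-(n-1)}$. With this convention, a product of $j$ operators $Q(x)$ maps $M_p$ to $M_{p+j}$. By (\ref{insert}) and Lemma \ref{scalars}, for $u\in M_p$ we have
\[\alt(Q(x_1),\dots,Q(x_n),Z)\,u=\Big(\sum_{j=0}^n(-1)^jz_{p+j}\Big)\,c_p\,Q([x_1,\dots,x_n])\,u.\]
So we must solve the linear system
\begin{equation}\label{system}
\sum_{j=0}^n(-1)^jz_{p+j}=\frac1{c_p},\qquad p=0,1,\dots,n-1.
\end{equation}
Its coefficients are rational, so it is enough to find a complex solution. The unknown $z_0$ occurs only in the equation with $p=0$, where its coefficient is $1$. Thus that equation can be solved last.

The remaining equations have the form $g(T)z=(1/c_p)_{1\le p\le n-1}$, where $T$ is the cyclic shift of $\mathbb{C}^{n-1}$ and $g(X):=\sum_{j=0}^n(-X)^j$. The operator $T$ is diagonalizable, and its eigenvalues are the numbers $\zeta$ with $\zeta^{n-1}=1$. For such $\zeta$,
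\[(1+\zeta)g(\zeta)=1-(-\zeta)^{n+1}=1+(-1)^n\zeta^2.\]

Suppose $n$ is even. Then $\zeta$ has odd order, so $\zeta^2\ne-1$. Hence $g(T)$ is invertible and the system has a solution.

Suppose $n$ is odd. Then $g(-1)=n+1$, and $g(\zeta)=1-\zeta$ for $\zeta\ne-1$. Thus $g(\zeta)=0$ only for $\zeta=1$, and the image of $g(T)$ consists of the vectors whose coordinates add up to zero. Since $n$ is odd, we have $c_{n-p}=-c_p$ for $1\le p\le n-1$. Therefore $\sum_{p=1}^{n-1}1/c_p=0$, and again the system has a solution.
\end{proof}

\begin{example}
Let $n=3$. Then $(c_0,c_1,c_2)=(6,-2,2)$, and (\ref{system}) has the solution
\[(z_0,z_1,z_2)=\big(-\tfrac5{24},-\tfrac18,\tfrac18\big).\]
Hence every $3$-Lie algebra of dimension $d$ is a space of matrices of size at most $1+d+\binom d2$, with the bracket $\alt(X_1,X_2,X_3,Z)$ for a fixed diagonal matrix $Z$. This is the form of the bracket used in \cite{SJ,BH}.
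\end{example}

\section{Main result for special LAnKes}
We return to realizations in the sense of (\ref{real}), where no additional operator is allowed.

\subsection{Definitions and statement of the result}
Let $R:=\K[s,t_1,\dots,t_n]$, graded by $\deg t_i=1$ and $\deg s=n$.

\begin{definition}\label{defN}
Let $\mathcal{R}_n\subseteq R$ be the space of polynomials without constant term, with the bracket
\[[f_1,\dots,f_n]:=s\,\det(\partial_if_j).\]
Let $\mathcal{N}_n$ be the quotient of $\mathcal{R}_n$ by the span of the homogeneous elements of degree greater than $n(2n+1)$.
\end{definition}

The Nambu bracket on $R$ is $\K[s]$-multilinear, so its multiple by $s$ still satisfies (\ref{GJI}). Thus $\mathcal{R}_n$ is a LAnKe. It is graded in positive degrees and its bracket adds degrees. Hence $\mathcal{N}_n$ is a finite dimensional nilpotent LAnKe. Setting $s=1$ gives a surjective homomorphism $\pi:\mathcal{R}_n\to\mathcal{J}_n$.

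\begin{theorem}\label{main}
Let $n\ge3$.
\begin{enumerate}
\item[\textup{(1)}] If $n$ is odd, then every realization of $\mathcal{J}_n$ in an associative algebra is zero.
\item[\textup{(2)}] If $n$ is odd, then the finite dimensional nilpotent LAnKe $\mathcal{N}_n$ is not special.
\item[\textup{(3)}] If $\K$ is algebraically closed, then $\mathcal{V}_n$ has an injective realization by matrices of size $2^{\lfloor n/2\rfloor}$, and every finite dimensional reductive LAnKe has an injective realization by matrices.
\end{enumerate}
\end{theorem}

\subsection{Anticommutators}
In this subsection $n$ is odd. Given a realization $Q:\cL\to A$, we consider the symmetric bilinear map
\[C(x,y):=Q(x)Q(y)+Q(y)Q(x).\]
Subtracting the two expansions in (\ref{expand}) shows that
\begin{equation}\label{quad}
\sum_{i=0}^n(-1)^i\,C\big([x_0,\dots,\widehat{x_i},\dots,x_n],x_i\big)=0\qquad\text{for all }x_0,\dots,x_n\in\cL.
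\end{equation}
For algebras of dimension $n+1$ this relation appears in \cite[Section 3]{BE}, and for $\mathcal{V}_n$ it is due to Pozhidaev \cite[Corollary 2.1]{Po}. There it amounts to a single quadratic equation. For $\mathcal{R}_n$ it is far more restrictive.

\begin{lemma}\label{anticomm}
For every realization of $\mathcal{R}_n$, we have $C(F,H)=0$ for all $F,H\in sR$.
\end{lemma}

\begin{proof}
\textit{Claim.} For all $F\in sR$ and $H\in\mathcal{R}_n$,
\begin{equation}\label{firstorder}
C(F,H)=\sum_{i=1}^nC(F\,\partial_iH,\,t_i).
\end{equation}

Both sides are linear in $H$. In characteristic zero, the forms of a given degree are spanned by powers of linear forms. So we may assume that $H=s^k\ell^a$, where $a+k\ge1$ and $\ell=\sum\lambda_it_i\ne0$. Put $H':=as^k\ell^{a-1}$, with $H':=0$ if $a=0$. Then $\partial_iH=\lambda_iH'$.

Choose linear forms $y_1=\ell,y_2,\dots,y_n$ in $t_1,\dots,t_n$ with Jacobian equal to $1$. Brackets may then be computed in the coordinates $y_1,\dots,y_n$. Since $F\in sR$, there is $P\in\mathcal{R}_n$ such that $s\,\partial P/\partial y_2=F$. We apply (\ref{quad}) to
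\[(x_0,x_1,x_2,x_3,\dots,x_n):=(H,\ell,P,y_3,\dots,y_n).\]
The brackets with $i\ge2$ vanish, because they contain both $H$ and $\ell$, whose gradients are proportional. The other two are
\[[\ell,P,y_3,\dots,y_n]=F,\qquad [H,P,y_3,\dots,y_n]=FH'.\]
Thus $C(F,H)=C(FH',\ell)=\sum_iC(\lambda_iFH',t_i)$, and the Claim is proved.

Now let $F,H\in sR$. We apply (\ref{firstorder}) to the pairs $(F,H)$ and $(H,F)$ and add the results. As $C$ is symmetric, this gives
\[2\,C(F,H)=\sum_{i=1}^nC(\partial_i(FH),t_i).\]
Write $FH=sU$ with $U\in sR$. By (\ref{firstorder}) for the pair $(s,U)$, the right hand side equals $C(s,U)$. On the other hand, (\ref{firstorder}) for the pair $(U,s)$ gives $C(U,s)=0$, since $\partial_is=0$ for all $i$. By symmetry $C(s,U)=0$, and so $C(F,H)=0$.
\end{proof}

A product of anticommuting elements is alternating in all of its factors. For a double bracket, this conflicts with Lemma \ref{relations}(1).

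\begin{lemma}\label{kill}
Let $Q$ be a realization of a LAnKe $\cL$, and let $S\subseteq\cL$ be a subspace with $C(S,S)=0$. Then
\[Q([[x_1,\dots,x_n],x_{n+1},\dots,x_{2n-1}])=0\qquad\text{for all }x_1,\dots,x_{2n-1}\in S.\]
\end{lemma}

\begin{proof}
The elements $X_i:=Q(x_i)$ anticommute pairwise. By (\ref{antialt}), we have $Q([x_1,\dots,x_n])=n!\,X_1\cdots X_n$. Since $n$ is odd, this element anticommutes with $X_{n+1},\dots,X_{2n-1}$. Using (\ref{antialt}) once more, we obtain
\begin{equation}\label{product}
Q([[x_1,\dots,x_n],x_{n+1},\dots,x_{2n-1}])=(n!)^2X_1\cdots X_{2n-1}.
\end{equation}
Apply $Q$ to the identity of Lemma \ref{relations}(1) with $v=x_{n+2}\cdots x_{2n-1}$. By (\ref{product}), the $i$th term becomes
\[(-1)^{n+1-i}(n!)^2X_1\cdots\widehat{X_i}\cdots X_{n+1}X_iX_{n+2}\cdots X_{2n-1}=(n!)^2X_1\cdots X_{2n-1}.\]
The $n+1$ terms are equal and their sum is zero. Hence the right hand side of (\ref{product}) vanishes.
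\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
(1) Let $Q$ be a realization of $\mathcal{J}_n$. Then $Q\circ\pi$ is a realization of $\mathcal{R}_n$. By Lemmas \ref{anticomm} and \ref{kill}, it vanishes on all double brackets of elements of $sR$. Since $\pi(sR)=\mathcal{J}_n$, the map $Q$ vanishes on all double brackets of $\mathcal{J}_n$. But every polynomial has the form
\[\partial_1^2g=\{\{g,t_2,\dots,t_n\},t_2,\dots,t_n\}\]
for some polynomial $g$. Hence $Q=0$.

(2) In $\mathcal{R}_n$ we have
\[[[\tfrac12st_1^2,st_2,\dots,st_n],st_2,\dots,st_n]=[s^{n+1}t_1,st_2,\dots,st_n]=s^{2n+1}.\]
By Lemmas \ref{anticomm} and \ref{kill}, every realization of $\mathcal{R}_n$ sends $s^{2n+1}$ to zero. The same therefore holds for every realization of the quotient $\mathcal{N}_n$. The degree of $s^{2n+1}$ is $n(2n+1)$, so its class in $\mathcal{N}_n$ is nonzero.

(3) If $n$ is even, let $\gamma_1,\dots,\gamma_{n+1}$ be the matrices of Section \ref{gammasec} for $r=n+1$. If $n$ is odd, let $\gamma_1,\dots,\gamma_n$ be the matrices for $r=n$, and let $\gamma_{n+1}$ be the identity matrix. In both cases their size is $2^{\lfloor n/2\rfloor}$. We claim that there are nonzero scalars $\eta_i$ such that
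\begin{equation}\label{diag}
\alt(\gamma_1,\dots,\widehat{\gamma_i},\dots,\gamma_{n+1})=(-1)^{n+i+1}\eta_i\,\gamma_i,\qquad i=1,\dots,n+1.
\end{equation}
For even $n$, this is the second formula in (\ref{gamma}). For odd $n$ and $i=n+1$, it is the first formula. For odd $n$ and $i\le n$, eq. (\ref{insert}) gives
\[\alt(\gamma_1,\dots,\widehat{\gamma_i},\dots,\gamma_n,1)=\Big(\sum_{j=0}^{n-1}(-1)^j\Big)\alt(\gamma_1,\dots,\widehat{\gamma_i},\dots,\gamma_n).\]
The sum in parentheses is $1$, so the second formula in (\ref{gamma}) applies. This proves (\ref{diag}).

Choose $a_1,\dots,a_{n+1},\tau\in\K$ such that $a_i^2=\eta_i$ and $\tau^{n-1}a_1\cdots a_{n+1}=1$, and define $Q(e_i):=\tau a_i\gamma_i$. We have
\[\tau^n\Big(\prod_{j\ne i}a_j\Big)\eta_i=\tau a_i.\]
Comparing (\ref{diag}) with (\ref{vp}), we see that $Q$ is a realization of $\mathcal{V}_n$. Its kernel is a proper ideal of a simple LAnKe, so $Q$ is injective.

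An abelian LAnKe of finite dimension has an injective realization by diagonal matrices. Realizations of finitely many LAnKes can be combined, by means of block diagonal matrices, into a realization of their direct sum. The last assertion now follows from Ling's description of reductive LAnKes recalled in Section 1.1.
\end{proof}

The use of gamma matrices for even $n$, and of Pauli matrices for $n=3$, is familiar from the physics literature, see \cite{AI,CZ}. The case that was open is covered by adjoining the identity matrix to $n$ gamma matrices.

Part (1) of the theorem extends to other algebras of functions, and it is unaffected by a constant such as $i\hbar$ in (\ref{real}).

\begin{corollary}\label{smooth}
Let $n$ be odd. Let $\mathcal{F}$ be $\K[t_1,\dots,t_n]$, or $\K[[t_1,\dots,t_n]]$, or, for $\K=\mathbb{R}$ or $\mathbb{C}$, the algebra of smooth $\K$-valued functions on $\mathbb{R}^n$. Suppose $Q$ is a linear map from $\mathcal{F}$ to an associative algebra $A$, and $c\in\K$ is a nonzero constant, such that
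\[\alt(Q(f_1),\dots,Q(f_n))=c\,Q(\{f_1,\dots,f_n\})\qquad\text{for all }f_1,\dots,f_n\in\mathcal{F}.\]
Then $Q=0$.
\end{corollary}

\begin{proof}
Let $\tau$ be an element of the algebraic closure $\overline{\K}$ with $\tau^{n-1}c=1$. Then $\tau Q$ is a realization of $\mathcal{F}$ in the $\K$-algebra $A\otimes\overline{\K}$. By Theorem \ref{main}(1), it vanishes on polynomials. Every $f\in\mathcal{F}$ has the form $\partial_1g=\{g,t_2,\dots,t_n\}$ with $g\in\mathcal{F}$. Since $Q(t_2)=0$, we conclude that $Q(f)=0$.
\end{proof}

In particular, the operators $\Gamma$ and $Z$ in Theorem \ref{twisted} cannot be omitted when $n$ is odd.

\begin{remark}\label{even}
For even $n$, the expansions (\ref{expand}) yield (\ref{quad}) with the commutator in place of $C$. Formula (\ref{firstorder}) remains valid, but the last step in the proof of Lemma \ref{anticomm} needs symmetry. We do not know whether $\mathcal{J}_n$ is special for even $n\ge4$.

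A closely related algebra is special for these $n$, when $\K$ is algebraically closed. Consider Dzhumadil'daev's LAnKe on $\K[t_1,\dots,t_{n-1}]$, whose bracket is the determinant with columns $(f_j,\partial_1f_j,\dots,\partial_{n-1}f_j)$, see \cite[(0.3)]{CK}. Take the matrices of Section \ref{gammasec} for $r=n-1$, and put $D:=\sum_i\gamma_i\partial_i$ and $\gamma(f):=\sum_i\gamma_i\,\partial_if$. As operators on polynomial column vectors, $Df=\gamma(f)+fD$. In the product $f_1Df_2D\cdots f_nD$, apply this rule to the first $n-1$ factors $D$, from left to right. At the step involving $f_j$, the second summand gives a term that is symmetric in $f_1$ and $f_j$, and this term disappears on alternation. Hence
\[\alt(f_1D,\dots,f_nD)=\sum_{\sigma\in\mathfrak{S}_n}\sgn(\sigma)f_{\sigma(1)}\gamma(f_{\sigma(2)})\cdots\gamma(f_{\sigma(n)})D=(n-1)!\,\kappa\,[f_1,\dots,f_n]\,D.\]
So a scalar multiple of the map $f\mapsto fD$ is an injective realization.
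\end{remark}

\end{document}
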